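\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand\dashmapsto{\mapstochar\dashrightarrow}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\k}{\mathbf{k}}
\newcommand{\kk}{\overline{\k}}
\newcommand{\Pn}{\p^n_\k}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\car}{\mathrm{char}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
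\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}

\title[Cremona maps contracting only rational hypersurfaces]{The standard involution and the Cremona transformations that contract only rational hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
J.~Blanc and I.~Hed\'en proved that, in odd dimension, linear maps and the standard involution do not generate all Cremona transformations that contract only rational hypersurfaces. We prove this in every dimension $n\ge 3$ and over every field. It remains true if one adds to the generators all monomial maps, all maps of bounded degree, and all their conjugates. We also find the monomial elements of the group generated by linear maps and the standard involution in characteristic $2$, the only case left open.
\end{abstract}

\maketitle

\section{Introduction}
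In this text $\k$ is a field, of any characteristic unless we specify it, and $\kk$ is its algebraic closure. For $n\ge 2$, consider the standard involution and the elementary monomial map
\begin{align*}
\sigma_n\colon [x_0:\dots:x_n]&\dashmapsto [\tfrac{1}{x_0}:\dots:\tfrac{1}{x_n}],\\
\xi_n\colon [x_0:\dots:x_n]&\dashmapsto [x_0:x_1:\tfrac{x_1x_2}{x_0}:x_3:\dots:x_n].
\end{align*}
We compare three subgroups of the Cremona group $\Bir(\Pn)$:
$$G_n(\k)=\langle \Aut(\Pn),\sigma_n\rangle\ \subset\ \widehat G_n(\k)=\langle \Aut(\Pn),\xi_n\rangle\ \subset\ R_n(\k).$$
The second one contains all monomial maps, since $\GL(n,\Z)$ is generated by permutations and one elementary matrix. The third one consists of the maps $g$ such that every irreducible hypersurface contracted by $g$ or by $g^{-1}$ is rational over $\k$. For instance, $R_3(\C)$ is the group of maps of genus $0$ in the sense of M.~Frumkin (see \cite{Lamy}, and \cite{Deserti} for its relation to $G_3(\C)$).

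For $n\ge 3$, H.~Hudson and I.~Pan \cite{Hudson}, \cite{Pan} used non-rational contracted hypersurfaces to show that $\Bir(\Pn)$ has no set of generators of bounded degree. Their argument says nothing about $R_n(\k)$, for which one could still hope for a Noether--Castelnuovo theorem. J.~Blanc and I.~Hed\'en \cite{BH} proved that $G_2(\k)=R_2(\k)$ for every $\k$. They also proved that $\xi_n\notin G_n(\k)$ for odd $n$, because of the parity of discrepancies; the same obstruction was applied to another map of $\p^3_\C$ in \cite[\S11]{HeYang}. For even $n$ and $\car(\k)\neq 2$, they showed on the contrary that $G_n(\k)=\widehat G_n(\k)$. The introduction of \cite{BH} then raises three questions.
\begin{enumerate}[$(a)$]
\item For even $n\ge 4$, is every map that contracts only rational hypersurfaces in $G_n(\k)$?
\item For any $n\ge 3$, is every such map in $\widehat G_n(\k)$?
\item Which monomial maps are in $G_n(\k)$ when $\car(\k)=2$?
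\end{enumerate}
We settle all three. The answer to the first two is negative, over every field.

\begin{theorem}\label{Thm:Main}
Let $\k$ be any field and $n\ge 3$.\\
$(1)$ For each $D\ge 2$, the group $R_n(\k)$ contains an involution which is not in the normal subgroup of $\Bir(\Pn)$ generated by all maps of degree at most $D$. In particular, $\widehat G_n(\k)\neq R_n(\k)$.\\
$(2)$ There is a group homomorphism
$$\Bir(\Pn)\to \bigoplus_{I}\Z/2\Z,\qquad |I|=\max(\aleph_0,|\k|),$$
which is trivial on $\widehat G_n(\k)$ and whose restriction to $R_n(\k)$ is surjective.
\end{theorem}

Hence $G_n(\k)=R_n(\k)$ only for $n=2$, and for $n\ge 3$ one has to add uncountably many elements to $G_n(\C)$ in order to generate $R_n(\C)$. The obstruction comes from the way a contracted hypersurface is embedded.

\begin{definition}
Let $n\ge 3$. A geometrically integral hypersurface $\Gamma\subset\p^{n-1}_\k$ of degree $\delta$ is \emph{mild} if $\delta>4n$ and if $\mult_q(\Gamma)<\delta/n$ for each $q\in\Gamma(\kk)$.
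\end{definition}

\begin{theorem}\label{Thm:Cone}
Let $\k$ be any field and $n\ge 3$. Let $P\in\k[x_0,\dots,x_{n-1}]$ define a mild hypersurface of degree $\delta$, and let $D\ge 2$ be an integer such that $\delta>4n(D-1)^2$, for instance $D=2$.\\
$(1)$ The cone $C\subset\Pn$ given by $P=0$ is contracted by no element of the group generated by the maps of degree at most $D$.\\
$(2)$ The normal subgroup of $\Bir(\Pn)$ generated by these maps does not contain the involution
$$\iota_P\colon[x_0:\dots:x_n]\dashmapsto\Big[x_0:\dots:x_{n-1}:\frac{P(x_0,\dots,x_{n-1})}{x_0^{\delta-2}x_n}\Big].$$
\end{theorem}

Rational mild hypersurfaces exist over every field, finite fields included. One can take $x_0^{1/m}+\dots+x_{n-1}^{1/m}=0$ for suitable $m$ (Proposition~\ref{Prop:Mild}). Part~(1) should be compared with a theorem of M.~Mella \cite{Mella}: over $\C$, a hypersurface which is a cone over a rational variety can always be sent onto a hyperplane by some Cremona transformation.

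\bigskip

The homomorphism of Theorem~\ref{Thm:Main} is modelled on those of J.~Blanc, S.~Lamy and S.~Zimmermann \cite{BLZ}. Over subfields of $\C$, they count modulo $2$ the elementary transformations of conic bundles along hypersurfaces of large covering gonality. As they observe in their introduction, their homomorphisms vanish on compositions of Sarkisov links that contract only rational varieties. The motivic invariant of H.-Y.~Lin and E.~Shinder \cite{LinShinder}, which records the birational types of contracted hypersurfaces, vanishes on $R_n(\k)$.

We replace the irrationality of $\Gamma$ with the positivity of $4K_{\p^{n-1}}+\Gamma$. This condition, and the self-intersection estimate that exploits it, are borrowed from V.~Sarkisov's rigidity theorem for conic bundles \cite{Sarkisov}, \cite[\S8]{Pukhlikov}. We write the estimate by means of a resultant, so that neither resolution of singularities nor the minimal model programme is needed.

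\bigskip

We now turn to question $(c)$. The monomial maps form a group $(\k^*)^n\rtimes\GL(n,\Z)$, where a matrix $(a_{ij})$ acts on the chart $x_0=1$ by $x_i\mapsto\prod_j x_j^{a_{ij}}$. The permutations of $x_0,\dots,x_n$ form a subgroup $\Sym_{n+1}\subset\GL(n,\Z)$, and we write $\GL(n,\Z)[2]$ for the kernel of the reduction modulo $2$. Following \cite{BH}, we say that $g$ sends a hypersurface $H$ \emph{onto the exceptional divisor} of an irreducible closed subset $Z$ if it carries the valuation of $H$ to the valuation $\mult_Z$.

\begin{theorem}\label{Thm:Char2}
Let $\car(\k)=2$ and $n\ge 2$.\\
$(1)$ The monomial elements of $G_n(\k)$ form the group
$$(\k^*)^n\rtimes\big(\GL(n,\Z)[2]\rtimes\Sym_{n+1}\big).$$
$(2)$ If an element of $G_n(\k)$ sends an irreducible hypersurface onto the exceptional divisor of an irreducible closed subset $Z$ of codimension at least $2$, then $Z$ is a point.\\
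$(3)$ For $n\ge 3$, the tame automorphism $\tau=(x_1+x_2x_3,x_2,\dots,x_n)$ of $\A^n_\k$ is not in $G_n(\k)$.
\end{theorem}

\begin{remark}
Parts (1) and (2) supply the case missing from the two main theorems of \cite{BH}, and part (3) answers a question of \cite[\S4]{BH}. The index of $G_n(\k)\cap\GL(n,\Z)$ in $\GL(n,\Z)$ is thus known for every field. If $\car(\k)\neq2$, it is $1$ for even $n$ and $2^n-1$ for odd $n$ \cite{BH}. If $\car(\k)=2$, it is $|\GL(n,\mathbb F_2)|/(n+1)!$, which gives $1$, $7$, $168$ for $n=2,3,4$.
\end{remark}

We do not claim that the bound $4n$ in the definition of mild hypersurfaces is optimal. Our results also do not decide whether $G_n(\k)$ contains $\Aut(\A^n_\k)$ when $n\ge3$ and $\car(\k)\neq 2$.

\bigskip

Section~\ref{Sec:Forms} describes the pluricanonical forms with poles along a mild hypersurface, and Section~\ref{Sec:Rulings} lifts them to $\Pn$. In Section~\ref{Sec:Changing} we use them to attach a preferred $\p^1$-bundle to each Cremona transformation, and we prove Theorem~\ref{Thm:Cone}. Section~\ref{Sec:Rational} gives rational mild hypersurfaces and the proof of Theorem~\ref{Thm:Main}. Section~\ref{Sec:Char2}, which is independent of the others, contains the proof of Theorem~\ref{Thm:Char2}.

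\section{Discrepancies and pluricanonical forms}\label{Sec:Forms}
From here until the proof of Theorem~\ref{Thm:Cone}, we assume that $\k=\kk$ and $n\ge 3$.

Let $E$ be the function field of a variety of dimension $r$. A \emph{divisor of $E$} is a surjective valuation $w\colon E^*\to\Z$, trivial on $\k$, whose residue field has transcendence degree $r-1$. We use a lemma of O.~Zariski \cite[Lemma 2.45]{KM}: if one starts from a variety on which $w$ has a centre and blows up the centre repeatedly, then after finitely many steps the local ring of the centre is the valuation ring of $w$.

We write $\omega_E=\bigwedge^r\Omega_{E/\k}$. Each non-zero $\eta\in\omega_E^{\otimes M}$ has an order $\ord_w(\eta)$, computed on a smooth variety on which $w$ is a hypersurface. If $w$ has a centre on a smooth variety $X$, its \emph{discrepancy} $a_X(w)$ is the order along $w$ of a generator of $\omega_X$ at the centre. The next inequality is classical.

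\begin{lemma}\label{Lem:Mult}
Let $X$ be smooth and let $w$ be a divisor of $\k(X)$ whose centre $Z\subset X$ has codimension $c\ge2$. Then $w(f)\le\mult_Z(f)\,a_X(w)$ for each non-zero $f\in\OO_{X,Z}$.
\end{lemma}
\begin{proof}
We argue by induction on the number of blow-ups in Zariski's lemma. Shrink $X$ so that $Z$ is smooth, and let $X'\to X$ be the blow-up of $Z$. Let $Z'\subset X'$ be the centre of $w$ and let $h$ be a local equation of the exceptional divisor at $Z'$. With $m=\mult_Z(f)$, we have
$$f=h^mf',\qquad a_X(w)=(c-1)w(h)+a_{X'}(w).$$
On the generic fibre $\p^{c-1}_{\k(Z)}$ of the exceptional divisor, $f'$ is a local equation of a hypersurface of degree $m$. If $Z'$ is the exceptional divisor, then $w(f')=0=a_{X'}(w)$. Otherwise $\mult_{Z'}(f')\le m$, so $w(f')\le m\,a_{X'}(w)$ by induction. In both cases $w(f)\le m\,w(h)+m\,a_{X'}(w)\le m\,a_X(w)$.
\end{proof}

Let $L_0=\k(y_1,\dots,y_{n-1})$, where $y_i=x_i/x_0$, be the function field of $\p^{n-1}_\k$. Take a divisor $v$ of $L_0$, a rational number $\epsilon>0$, and an integer $M\ge1$ with $M\epsilon\in\Z$. We denote by $\mathcal P(v,\epsilon,M)$ the space of all $\eta\in\omega_{L_0}^{\otimes M}$ such that
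$$\ord_v(\eta)\ge-M\epsilon,\qquad \ord_u(\eta)\ge 0\ \text{ for every divisor $u\neq v$ of $L_0$}.$$

Let $\Gamma$ be a mild hypersurface, of degree $\delta$ and equation $P$. We write $v_\Gamma$ for its valuation and $P(y)=P(1,y_1,\dots,y_{n-1})$. A rational number $\epsilon$ is \emph{admissible} for $\Gamma$ if
$$n/\delta<\epsilon<1/4\qquad\text{and}\qquad \epsilon\mult_q(\Gamma)\le1\ \text{ for all }q\in\Gamma.$$
All rational numbers $\epsilon>n/\delta$ that are close enough to $n/\delta$ are admissible.

\begin{lemma}\label{Lem:Forms}
If $\epsilon$ is admissible for $\Gamma$, then $\mathcal P(v_\Gamma,\epsilon,M)$ consists of the forms
$$\frac{Q(y)}{P(y)^{M\epsilon}}(dy_1\wedge\dots\wedge dy_{n-1})^{M},$$
where $Q$ is a polynomial whose degree is at most the positive integer $M(\epsilon\delta-n)$.
\end{lemma}
\begin{proof}
These are exactly the forms that satisfy the required inequalities along the hypersurfaces of $\p^{n-1}_\k$. Let $\eta$ be one of them, let $u$ be any other divisor, and let $f$ be a local equation of $\Gamma$ at the centre of $u$. Then $\ord_u(\eta)\ge M(a_{\p^{n-1}}(u)-\epsilon\,u(f))$, which is non-negative by Lemma~\ref{Lem:Mult}.
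\end{proof}

We get the following version of the Noether--Fano inequality (compare \cite[\S3]{MP}).

\begin{corollary}\label{Cor:NF}
Let $\Gamma$ be mild of degree $\delta$ and let $h\in\Bir(\p^{n-1}_\k)$. Then $h$ sends $\Gamma$ onto a hypersurface $\Gamma'$ of degree at least $\delta$. If $\Gamma'$ is also mild, then $h$ is linear.
\end{corollary}
\begin{proof}
Let $v$ be the image of $v_\Gamma$. For admissible $\epsilon$, the space $\mathcal P(v,\epsilon,M)$ contains a non-zero form. The divisor of this form on $\p^{n-1}_\k$ has degree $-Mn$, so $v$ is the valuation of a hypersurface $\Gamma'$ with $\epsilon\deg(\Gamma')\ge n$. Letting $\epsilon$ tend to $n/\delta$, we get $\deg(\Gamma')\ge\delta$.

If $\Gamma'$ is mild, the two degrees are equal by symmetry, and some $\epsilon$ is admissible for both hypersurfaces. By Lemma~\ref{Lem:Forms}, $h$ preserves the complete linear system of hypersurfaces of degree $M(\epsilon\delta-n)$. This system is very ample, so $h$ is an automorphism.
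\end{proof}

\section{Linear systems along a ruling}\label{Sec:Rulings}
Let $K=L_0(t_0)$, where $t_0=x_n/x_0$, be the function field of $\Pn$. By a \emph{linear system} we mean a non-zero finite-dimensional $\k$-subspace $W\subset K$. For a divisor $w$ of $K$, we put $w(W)=\min_{f\in W}w(f)$.

A \emph{ruling} is a field $\k\subset L\subset K$ such that $K=L(t)$ for some transcendental element $t$, called a \emph{coordinate}. Given $t$, we can multiply $W$ by an element of $K^*$ so that it consists of polynomials of $L[t]$ without common factor. Their maximal degree $d=d_L(W)$ does not depend on $t$, and we view them as binary forms of degree $d$ without common zero on $\p^1_L$. We only consider systems with $d\ge1$.

Let $u$ be a divisor of $L$, with valuation ring $\OO_u$ and uniformiser $\pi$. Each coordinate $t$ gives a regular two-dimensional scheme $S=\p^1_{\OO_u}$ with function field $K$, which we call a \emph{model at $u$}. Its closed fibre is a divisor $w_S$ of $K$. Two coordinates give the same model if and only if they differ by an element of $\PGL(2,\OO_u)$, and this happens if and only if they give the same divisor $w_S$. Multiplying $W$ further by an element of $L^*$, we can obtain $W\subset\OO_u[t]$ and $W\not\subset\pi\OO_u[t]$. We then say that $W$ is \emph{normalised} on $S$.

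\begin{definition}
Normalise $W$ on $S$. For each closed point $q\in S$, put
$$\mu_q(W)=\frac1d\min_{F\in W}\mult_q(F),\qquad\text{and}\qquad \mu_S(W)=\max_q\mu_q(W).$$
Only finitely many $\mu_q(W)$ are non-zero. The model $S$ is \emph{semistable} for $W$ if $\mu_S(W)\le1/2$, and \emph{stable} if $\mu_S(W)<1/2$.
\end{definition}

As $\k$ is infinite, for each non-zero $F_1\in W$ there is $F_2\in W$ having no common zero with $F_1$ on $\p^1_L$. We fix such a pair and denote by $\Res(F_1,F_2)\in L^*$ the resultant of the two binary forms. We also fix a non-zero $\eta\in\omega_L^{\otimes M}$, where $d^2$ divides $M$. Using $\omega_K=\omega_L\otimes_L\Omega_{K/L}$, we define
$$\tilde\eta=\Res(F_1,F_2)^{M/d^2}\,\eta\otimes(dt)^{M}\in\omega_K^{\otimes M},\qquad \lambda(w)=\frac1M\ord_w(\tilde\eta)-\frac2d\,w(W).$$

The function $\lambda$ depends neither on the coordinate nor on the scaling of $W$. Indeed, let $t=\frac{\alpha_1t'+\alpha_2}{\alpha_3t'+\alpha_4}$ be a change of coordinate, of determinant $\Delta$. It multiplies $W$, $F_1$ and $F_2$ by $h=c(\alpha_3t'+\alpha_4)^d$, for some $c\in L^*$. The resultant is multiplied by $c^{2d}\Delta^{d^2}$, and $dt'=\Delta^{-1}(\alpha_3t'+\alpha_4)^2dt$ in $\Omega_{K/L}$. So $\tilde\eta$ is multiplied by $h^{2M/d}$ and $\lambda$ is unchanged.

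For a model $S$ at $u$, let $r_S\ge0$ be the value of $u(\Res(F_1,F_2))$ once $W$ is normalised on $S$, and put
$$b_S=\frac{\ord_u(\eta)}{M}+\frac{r_S}{d^2}.$$

\begin{lemma}\label{Lem:Lambda}
Let $w$ be a divisor of $K$.
\begin{enumerate}[$(1)$]
\item If $w$ is trivial on $L$, then $\lambda(w)=0$.
\item Otherwise $w|_L=eu$, for a divisor $u$ of $L$ and an integer $e\ge1$. If $S$ is a semistable model at $u$, then
$$\lambda(w)=b_S\ \text{ if }w=w_S,\qquad \lambda(w)\ge e\big(b_S+1-2\mu_S(W)\big)\ \text{ if }w\neq w_S.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Whatever coordinate $t$ we use, we can replace it with $1/t$ if necessary and assume that $w(t)\ge0$.

$(1)$ Here $w$ is a closed point of $\A^1_L$, so $\ord_w(\tilde\eta)=0$ and $w(W)=0$.

$(2)$ The residue field of $w$ has transcendence degree at most $1$ over that of $w|_L$, so $w|_L$ is a multiple of a divisor $u$. Let $B$ be a smooth variety with function field $L$ on which $u$ is a hypersurface. The local rings of $S$ are local rings of $B\times\p^1$, and $w$ has a centre on the closed fibre of $S$. Write $a=a_{B\times\p^1}(w)$ and normalise $W$ on $S$. Then
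$$\lambda(w)=e\,b_S+a-\tfrac2d\,w(W).$$
If $w=w_S$, we have $e=1$ and $a=w(W)=0$. Otherwise the centre is a closed point of $S$, of codimension $2$ in $B\times\p^1$. Lemma~\ref{Lem:Mult} gives $w(W)\le d\,\mu_S(W)\,a$ and $e=w(\pi)\le a$. Hence $a-\frac2dw(W)\ge(1-2\mu_S(W))\,a\ge(1-2\mu_S(W))\,e$.
\end{proof}

Semistable models are found by minimising an invariant, as usual in reduction theory (see for instance \cite{Kollar}).

\begin{lemma}\label{Lem:Semistable}
At each divisor $u$ of $L$ there is a semistable model for $W$. If a model at $u$ is stable, it is the only semistable one.
\end{lemma}
\begin{proof}
Choose $S$ with $r_S$ minimal, and suppose that $m=d\,\mu_q(W)>d/2$ for some $q$. An element of $W$ not divisible by $\pi$ restricts to a non-zero form of degree $d$ on the closed fibre, vanishing to order at least $m$ at $q$. So $q$ is a rational point of the fibre, and we can assume that its ideal is $(\pi,t)$. Let $S'$ be the model of the coordinate $t'=t/\pi$. The system $\pi^{-m}W$ is normalised on $S'$, so $r_{S'}=r_S+d^2-2dm<r_S$. This contradiction shows that $S$ is semistable.

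If $S$ were stable and $S'\neq S$ semistable, Lemma~\ref{Lem:Lambda} would give
$$b_{S'}=\lambda(w_{S'})>b_S=\lambda(w_S)\ge b_{S'},$$
which is impossible.
\end{proof}

\begin{definition}
Let $\Gamma$ be a mild hypersurface. A \emph{marked ruling of type $\Gamma$} is a pair $(L,v)$ which is the image of $(L_0,v_\Gamma)$ by a $\k$-automorphism of $K$.
\end{definition}
By Corollary~\ref{Cor:NF}, a marked ruling determines its type up to projective equivalence. The following estimate is the heart of the proof.

\begin{proposition}\label{Prop:Key}
Let $(L,v)$ be a marked ruling of type $\Gamma$ and let $\epsilon$ be admissible for $\Gamma$. Let $W$ be a linear system with $d=d_L(W)\ge1$, and let $S$ be a semistable model for $W$ at $v$. Then there are an integer $M\ge1$ and non-zero forms $\omega_0,\dots,\omega_{n-1}\in\omega_K^{\otimes M}$, whose ratios generate $L$ over $\k$, such that for each $i$ and each divisor $w$ of $K$,
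\begin{equation}\label{Eq:Key}
\frac1M\ord_w(\omega_i)-\frac2d\,w(W)\ \ge\ \begin{cases}\mu_S(W)^2-\epsilon&\text{if }w=w_S,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}
\begin{proof}
Write $\mu=\mu_S(W)$ and normalise $W$ on $S$. Choose $F_1,F_2$ as above, with $F_1$ not vanishing on the closed fibre. The two curves that they define on $S$ have no common component. The number $r_S$ is then the sum of their local intersection numbers, weighted by the degrees of the points. At some point both curves have multiplicity at least $\mu d$, so $r_S\ge\mu^2d^2$.

Take a multiple $M$ of $d^2$ with $M\epsilon\in\Z$. Let $\eta_0,\dots,\eta_{n-1}$ be the forms given by $Q=1,y_1,\dots,y_{n-1}$ in Lemma~\ref{Lem:Forms}, transported to $(L,v)$, and put $\omega_i=\tilde\eta_i$. Their ratios generate $L$. The left hand side of \eqref{Eq:Key} is the number $\lambda(w)$ attached to $\eta_i$, which we estimate with Lemma~\ref{Lem:Lambda}.

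If $w$ is trivial on $L$, then $\lambda(w)=0$. If $w$ lies over a divisor $u\neq v$, choose a semistable model $S'$ at $u$. Then $b_{S'}\ge0$, so $\lambda(w)\ge0$. At $v$, we have $\lambda(w_S)=b_S\ge\mu^2-\epsilon$. The remaining divisors over $v$ satisfy $\lambda(w)\ge0$, because
$$b_S+1-2\mu\ \ge\ (1-\mu)^2-\epsilon\ \ge\ \tfrac14-\epsilon\ >\ 0.$$
This covers all divisors of $K$.
\end{proof}

\section{Changing the stable model}\label{Sec:Changing}
The linear system of $g\in\Bir(\Pn)$ is $W_g=g^*\langle 1,y_1,\dots,y_{n-1},t_0\rangle$. The ratios of its elements generate $K$, so $d_L(W_g)\ge1$ for every ruling $L$. We will add up the inequalities \eqref{Eq:Key} in two ways. For a non-zero $\omega\in\omega_K^{\otimes M}$, the sums over the irreducible hypersurfaces $w$ of $\Pn$ are
\begin{equation}\label{Eq:DegPn}
\sum\deg(w)\ord_w(\omega)=-M(n+1),\qquad\sum\deg(w)\,w(W_g)=-\deg(g).
\end{equation}
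For any ruling $L$, the sums over the closed points $w$ of $\p^1_L$ are
\begin{equation}\label{Eq:DegP1}
\sum\deg(w)\ord_w(\omega)=-2M,\qquad\sum\deg(w)\,w(W)=-d_L(W).
\end{equation}

\begin{proposition}\label{Prop:Stable}
Let $(L,v)$ be a marked ruling of type $\Gamma$ and let $g\in\Bir(\Pn)$. Then $W_g$ has a stable model $S=S_{L,v}(g)$ at $v$. It satisfies $\mu_S(W_g)^2<\epsilon$ for each admissible $\epsilon$, and $g$ sends the divisor $w_S$ onto a hypersurface of $\Pn$.
\end{proposition}
\begin{proof}
Applying the automorphism $(g^*)^{-1}$ of $K$, we can assume that $g=\id$. Let $S$ be a semistable model. By \eqref{Eq:DegPn}, the weighted sum of the left hand sides of \eqref{Eq:Key} over the hypersurfaces of $\Pn$ is $-(n+1)+2/d<0$. One of the terms is thus negative. So $w_S$ is a hypersurface of $\Pn$, and $\mu_S(W_\id)^2<\epsilon<1/4$.
\end{proof}

The stable model is unique (Lemma~\ref{Lem:Semistable}) and $W_{gh}=h^*W_g$. Hence, for all $g,h\in\Bir(\Pn)$,
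\begin{equation}\label{Eq:Equiv}
h^*\big(S_{L,v}(g)\big)=S_{h^*(L,v)}(gh).
\end{equation}

\begin{proposition}\label{Prop:Change}
Let $(L,v)$ be a marked ruling of type $\Gamma$, and let $g\in\Bir(\Pn)$ be such that $S_{L,v}(g)\neq S_{L,v}(\id)$.
\begin{enumerate}[$(1)$]
\item We have $\deg(\Gamma)\le4n(\deg(g)-1)^2$.
\item If $L'$ is a ruling with $d_{L'}(W_\id)\le d_L(W_\id)$ and $d_{L'}(W_g)\le d_L(W_g)$, then $L'=L$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S=S_{L,v}(\id)$ and let $\epsilon$ be admissible. Consider the continuous function
$$\mu(s)=\max_{q\in S}\big((1-s)\mu_q(W_\id)+s\,\mu_q(W_g)\big),\qquad s\in[0,1].$$
We have $\mu(0)<\sqrt\epsilon<1/2$ by Proposition~\ref{Prop:Stable}. Since $S$ is not semistable for $W_g$, we have $\mu(s)>s/2$ for $s>0$, and in particular $\mu(2\sqrt\epsilon)>\sqrt\epsilon$. There is therefore a rational number $s$ such that
$$0<s<2\sqrt\epsilon,\qquad\sqrt\epsilon<\mu(s)<1/2.$$
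Write $d_1=d_L(W_\id)$ and $d_2=d_L(W_g)$, and choose positive integers $m_1,m_2$ with $s=m_2d_2/(m_1d_1+m_2d_2)$. Let $W$ be spanned by the products of $m_1$ elements of $W_\id$ and $m_2$ elements of $W_g$. Degrees, valuations and multiplicities are additive on products. So $d=d_L(W)$ is equal to $m_1d_1+m_2d_2$, and $\mu_S(W)=\mu(s)$. Proposition~\ref{Prop:Key} gives forms $\omega_i$, whose ratios generate $L$, such that
\begin{equation}\label{Eq:Eff}
\frac1M\ord_w(\omega_i)-\frac2d\,w(W)\ge0\quad\text{for every divisor $w$ of $K$.}
\end{equation}

$(1)$ Summing \eqref{Eq:Eff} over the hypersurfaces of $\Pn$, we find
$$n+1\ \le\ \frac{2(1-s)}{d_1}+\frac{2s\deg(g)}{d_2}\ \le\ 2+2s(\deg(g)-1).$$
As $n\ge3$, this gives $s(\deg(g)-1)\ge1$, hence $4\epsilon(\deg(g)-1)^2\ge1$. We then let $\epsilon$ tend to $n/\deg(\Gamma)$.

$(2)$ By \eqref{Eq:DegP1}, the weighted sum of the left hand sides of \eqref{Eq:Eff} over the closed points of $\p^1_{L'}$ is $-2+2d_{L'}(W)/d\le0$. Every term is thus zero. The ratios $\omega_i/\omega_0$ then have neither zeros nor poles on $\p^1_{L'}$, so $L\subset L'$. The two fields have the same transcendence degree and $L$ is algebraically closed in $K$, so $L=L'$.
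\end{proof}

\begin{corollary}\label{Cor:Finite}
For each $g\in\Bir(\Pn)$, only finitely many marked rulings $(L,v)$ satisfy $S_{L,v}(g)\neq S_{L,v}(\id)$.
\end{corollary}
\begin{proof}
By Proposition~\ref{Prop:Change}(2), the pairs $(d_L(W_\id),d_L(W_g))$ attached to the different fields $L$ that occur are pairwise incomparable for the product order on $\mathbb N^2$. So only finitely many $L$ occur.

Fix one of them, a coordinate $t$, and a $\k$-isomorphism $L\simeq L_0$. By Corollary~\ref{Cor:NF}, every marking $v$ of $L$ is then a hypersurface of $\p^{n-1}_\k$. Write $W_\id$ and $W_g$ as systems of binary forms, and choose in each a pair with non-zero resultant. For all but finitely many hypersurfaces $v$, both systems have coefficients in $\OO_v$ and both resultants are units. The model $S$ of $t$ at such a $v$ has $\mu_S=0$ for both systems, so it is the stable model of both.
\end{proof}

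For two models $S,S'$ at $v$, let $\langle S,S'\rangle\in\Z/2\Z$ be the parity of $v(\det A)$, where $A\in\GL(2,L)$ takes a coordinate of $S$ to a coordinate of $S'$. This does not depend on the choices, and $\langle S,S''\rangle=\langle S,S'\rangle+\langle S',S''\rangle$. Let $\mathcal T$ be the set of classes $[\Gamma]$ of mild hypersurfaces modulo projective equivalence.

\begin{proposition}\label{Prop:Hom}
The formula
$$\Phi(g)=\sum_{[\Gamma]\in\mathcal T}\ \sum_{(L,v)\text{ of type }\Gamma}\big\langle S_{L,v}(\id),S_{L,v}(g)\big\rangle\,[\Gamma]$$
defines a group homomorphism $\Phi\colon\Bir(\Pn)\to\bigoplus_{\mathcal T}\Z/2\Z$. If $P$ is the equation of a mild hypersurface $\Gamma$, then $\Phi(\iota_P)=[\Gamma]$.
\end{proposition}
\begin{proof}
The sum is finite by Corollary~\ref{Cor:Finite}. For each marked ruling, we have
$$\langle S_{L,v}(\id),S_{L,v}(gh)\rangle=\langle S_{L,v}(\id),S_{L,v}(h)\rangle+\langle S_{L,v}(h),S_{L,v}(gh)\rangle.$$
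The automorphism $h^*$ permutes the marked rulings of each type. By \eqref{Eq:Equiv}, the last terms therefore add up to $\Phi(g)$, and $\Phi(gh)=\Phi(h)+\Phi(g)$.

The system of $\iota_P$ is $\langle1,y_1,\dots,y_{n-1},P(y)/t_0\rangle$. So $d_{L_0}(W_\id)=d_{L_0}(W_{\iota_P})=1$, and by Proposition~\ref{Prop:Change}(2) only marked rulings of the form $(L_0,v)$ contribute to $\Phi(\iota_P)$. By Corollary~\ref{Cor:NF}, such a $v$ is a hypersurface of $\p^{n-1}_\k$ and is not a hyperplane, so all $y_i$ lie in $\OO_v$. Hence $W_\id$ has no base-point on the model of $t_0$, and $W_{\iota_P}$ has none on the model of $P(y)/t_0$. These are the two stable models. The contribution of $v$ is thus the parity of $v(P(y))$, which is odd exactly for $v=v_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Cone}$]
Since $\Bir(\Pn)\subset\Bir(\p^n_{\kk})$, it is enough to treat the case $\k=\kk$. Let $\Gamma$ be the mild hypersurface given by $P$. Let $\mathcal B$ be the set of all $g\in\Bir(\Pn)$ such that $S_{L,v}(g)=S_{L,v}(\id)$ for every marked ruling of type $\Gamma$. If $g\in\mathcal B$, then \eqref{Eq:Equiv} gives $S_{L,v}(gh)=S_{L,v}(h)$ for all $h$ and all these rulings. Taking $h\in\mathcal B$, and then $h=g^{-1}$, we see that $\mathcal B$ is a group. It contains all maps of degree at most $D$, by Proposition~\ref{Prop:Change}(1).

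$(1)$ The stable model of $W_\id$ for $(L_0,v_\Gamma)$ is that of $t_0$, and its closed fibre is the valuation of the cone $C$. For $g\in\mathcal B$, this is also the stable model of $W_g$. By Proposition~\ref{Prop:Stable}, $g$ sends $C$ onto a hypersurface.

$(2)$ The coefficient of $[\Gamma]$ in $\Phi$ is a homomorphism to $\Z/2\Z$ that vanishes on $\mathcal B$ and not on $\iota_P$.
\end{proof}

\section{Rational hypersurfaces with small multiplicities}\label{Sec:Rational}
The field $\k$ is again arbitrary, and $n\ge3$. We fix an integer $m>4n$. If $\car(\k)=p>0$, we also require $m-1$ to be a power of $p$. The group $U\subset\kk^*$ of $m$-th roots of unity has order $m$.

For a form $F\in\kk[s_0,\dots,s_{n-2}]$ of degree $m$ and for $\zeta\in U^{n-2}$, write $F_\zeta=F(s_0,\zeta_1s_1,\dots,\zeta_{n-2}s_{n-2})$. The equality
$$P_F(s_0^m,\dots,s_{n-2}^m,x_{n-1})=\prod_{\zeta\in U^{n-2}}(x_{n-1}-F_\zeta)$$
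defines a form $P_F$ of degree $m^{n-2}>4n$, and thus a hypersurface $\Gamma_F\subset\p^{n-1}_{\kk}$.

Suppose that the $F_\zeta$ are pairwise distinct. Then $F/s_0^m$ is a primitive element of the Galois extension $\kk(s_i/s_0)\supset\kk(s_i^m/s_0^m)$, and $P_F$ gives its minimal polynomial. So $\Gamma_F$ is integral, and the map
$$\p^{n-2}\to\Gamma_F,\qquad[s_0:\dots:s_{n-2}]\mapsto[s_0^m:\dots:s_{n-2}^m:F]$$
is birational. If $F$ has coefficients in $\k$, then so has $P_F$, and $\Gamma_F$ is rational over $\k$.

\begin{proposition}\label{Prop:Mild}
For $F=(-s_0-\dots-s_{n-2})^m$, the hypersurface $\Gamma_F$ is rational over $\k$ and mild.
\end{proposition}
\begin{remark}
For $n=3$, these curves are the images of a line by power maps, studied in \cite{CD}. For $m-1$ a power of $p$, they are the Ballico--Hefez curves \cite{HS}.
\end{remark}
\begin{proof}
The $F_\zeta$ are pairwise distinct, so we only have to bound the multiplicities. The hypersurface $\Gamma_F$ is the image of the hyperplane $s_0+\dots+s_{n-1}=0$ by the $m$-th power map, so it is invariant under permutations of the coordinates.

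Let $q=[a_0^m:\dots:a_{n-1}^m]\in\Gamma_F(\kk)$, and let $N$ be the number of solutions in $U^n$ of
$$a_0\zeta_0+\dots+a_{n-1}\zeta_{n-1}=0.$$
Restrict $P_F$ to the line through $q$ on which only $x_{n-1}$ varies. This shows that $\mult_q(\Gamma_F)$ is at most the number of $\zeta\in U^{n-2}$ with $F_\zeta(a_0,\dots,a_{n-2})=a_{n-1}^m$. That number is $N/m^2$ if $a_{n-1}=0$, and $N/m$ otherwise.

If a coordinate of $q$ vanishes, we can assume that $a_{n-1}=0$. Since some $a_i$ is non-zero, we have $N\le m^{n-1}$, so $\mult_q(\Gamma_F)\le m^{n-3}$.

Suppose now that no $a_i$ vanishes. Fix $\zeta_2,\dots,\zeta_{n-1}$, so that the equation reads $a_0\zeta_0+a_1\zeta_1=c$. At most $m^{n-3}$ choices give $c=0$, and each of them has at most $m$ solutions $(\zeta_0,\zeta_1)$. For $c\neq0$, we use a field homomorphism $z\mapsto\bar z$ that inverts the elements of $U$. In characteristic $p$, we take $\bar z=z^{m-1}$. In characteristic $0$, we embed $\mathbb Q(U,a_0,\dots,a_{n-1})$ into $\C$ and take complex conjugation. Every solution satisfies
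$$a_1\bar a_1=(c-a_0\zeta_0)(\bar c-\bar a_0\zeta_0^{-1}).$$
After multiplication by $\zeta_0$, this is a quadratic equation in $\zeta_0$ with leading coefficient $-a_0\bar c\neq0$. So there are at most two solutions. Altogether $N\le3m^{n-2}$.

In both cases, $\mult_q(\Gamma_F)\le3m^{n-3}<m^{n-2}/n$.
\end{proof}

\begin{corollary}\label{Cor:Many}
The mild hypersurfaces that are defined and rational over $\k$ form $\max(\aleph_0,|\k|)$ classes modulo $\PGL(n,\kk)$.
\end{corollary}
\begin{proof}
The upper bound is clear, and varying $m$ gives infinitely many classes. So we can assume that $\k$ is infinite, and we fix $m$.

The forms $F$ of degree $m$ make up an affine space $\A^r$, where $r=\binom{m+n-2}{n-2}>n^2-1$. Those for which the $F_\zeta$ are distinct and $\Gamma_F$ is mild form an open subset, by upper semicontinuity of the multiplicity. It is non-empty by Proposition~\ref{Prop:Mild}. On this subset, the map $F\mapsto\Gamma_F$ has finite fibres. The preimage of a $\PGL(n,\kk)$-orbit thus has dimension at most $n^2-1$, and lies in a hypersurface of $\A^r_{\kk}$.

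Finally, fewer than $|\k|$ hypersurfaces do not cover $\k^r$: one can choose the first coordinate in $\k$ so that none of their equations becomes identically zero, and continue by induction. So there are at least $|\k|$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Main}$]
Let $P$ define a mild hypersurface $\Gamma$ that is rational over $\k$. The involution $\iota_P$ restricts to an automorphism of the open set $x_0x_nP\neq0$. It can thus only contract two hyperplanes and the cone over $\Gamma$, which is birational to $\Gamma\times\p^1$. Hence $\iota_P\in R_n(\k)$.

$(1)$ By Proposition~\ref{Prop:Mild}, we can choose $\Gamma$ of degree greater than $4n(D-1)^2$. We then apply Theorem~\ref{Thm:Cone}(2). The last assertion holds because $\xi_n$ has degree $2$.

$(2)$ Let $I$ be the set of classes counted in Corollary~\ref{Cor:Many}. Restrict the homomorphism $\Phi$ of Proposition~\ref{Prop:Hom} from $\Bir(\p^n_{\kk})$ to $\Bir(\Pn)$, and project onto $\bigoplus_I\Z/2\Z$. Linear and quadratic maps lie in the kernel by Proposition~\ref{Prop:Change}(1), so $\widehat G_n(\k)$ does too. The images of the involutions $\iota_P\in R_n(\k)$ generate the target.
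\end{proof}

\begin{remark}
With $P$ as in this proof, the map $(y,t_0)\dashmapsto(y,t_0P(y)^2)$ lies in $R_n(\k)$. It contracts the cone over $\Gamma$, so it is not in $\widehat G_n(\k)$, by Theorem~\ref{Thm:Cone}(1). Its affine Jacobian is a square, so for odd $n$ all its discrepancies are even. Thus the rationality of the contracted hypersurfaces and the parity condition of \cite{BH}, even taken together, do not characterise $G_n(\k)$.
\end{remark}

\section{Monomial maps and contractions in characteristic two}\label{Sec:Char2}
In this section $\car(\k)=2$ and $n\ge2$. We set $x_0=1$ and write
$$K=\k(x_1,\dots,x_n),\qquad K_2=\k(x_1^2,\dots,x_n^2),\qquad V=K_2x_0\oplus\dots\oplus K_2x_n\subset K.$$
The next lemma is a projective analogue of an observation on polynomial endomorphisms made in \cite[\S6]{BH}.

\begin{lemma}\label{Lem:V}
For each $g\in G_n(\k)$, there is $h\in K^*$ such that $g^*V=hV$.
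\end{lemma}
\begin{proof}
The field $K_2$ is generated over $\k$ by all squares, so every $\k$-automorphism of $K$ preserves it. The maps that have the stated property form a group. A linear map $[\ell_0:\dots:\ell_n]$ has it, with $h=1/\ell_0$. The involution $\sigma_n$ has it with $h=1$, since $1/x_i=x_i/x_i^2$.
\end{proof}

The monomials $x^\alpha$, $\alpha\in\{0,1\}^n$, are a basis of $K$ over $K_2$, and this makes $K$ an $\mathbb F_2^n$-graded algebra. The \emph{support} of an element is the set of degrees of its non-zero components. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb F_2^n$, let $e_0=0$, and put $\Sigma=\{e_0,\dots,e_n\}$. Multiplication by $x_i$ translates supports by $e_i$. Hence:
\begin{equation}\label{Eq:Support}
\begin{array}{l}\text{if all elements of $hV$ have support in a set $\Sigma'$, then}\\ \text{$\alpha+\Sigma\subset\Sigma'$ for each $\alpha$ in the support of $h$.}\end{array}
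\end{equation}

\begin{proof}[Proof of Theorem~$\ref{Thm:Char2}$]
$(1)$ The diagonal maps are linear, so we only have to consider matrices. Let $A\in\GL(n,\Z)\cap G_n(\k)$, let $a_1,\dots,a_n\in\mathbb F_2^n$ be its rows modulo $2$, and put $a_0=0$. The elements of $A^*V$ have support in $\{a_0,\dots,a_n\}$. By Lemma~\ref{Lem:V} and \eqref{Eq:Support}, this set contains a translate of $\Sigma$, and so is equal to it. There is thus a permutation $\rho$ of $\{0,\dots,n\}$ with $a_i=e_{\rho(i)}-e_{\rho(0)}$ for all $i$. This says that $A$ is congruent modulo $2$ to an element of $\Sym_{n+1}$.

That element is unique. Indeed, if $e_{\rho(i)}-e_{\rho(0)}=e_i$ for all $i\ge1$, then $\{\rho(0),\rho(i)\}=\{0,i\}$ for all $i\ge1$, and $\rho$ is trivial because $n\ge2$.

It remains to prove that $\GL(n,\Z)[2]\subset G_n(\k)$. Let $\beta$ be the linear map that replaces $x_1$ with $1-x_1$. Then $\beta\sigma_n\beta\sigma_n\beta$ inverts $x_1$ and fixes the other coordinates; this identity is in \cite[\S4]{BH}, where it is attributed to M.~Gizatullin. Conjugating by $\Sym_{n+1}$, we obtain all maps $x_i\mapsto x_j^2/x_i$ with $i\ge1$ and $j\neq i$. So $G_n(\k)$ contains the maps $x_i\mapsto1/x_i$ and $x_i\mapsto x_ix_j^2$.

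These generate $\GL(n,\Z)[2]$, by the usual Euclidean algorithm. In the first column of a matrix of this group, the first entry is odd and the others are even. If one of the even entries is non-zero, compare it with the odd one: we can decrease the larger absolute value by adding $\pm2$ times the other row. We thus reach the column ${}^t(1,0,\dots,0)$. We then treat the lower right block by induction, and finally clear the even entries of the first row.

\smallskip

$(2)$ Suppose that $g\in G_n(\k)$ sends $H$ onto the exceptional divisor of $Z$, which has codimension $c\ge2$. Write $g$ as a product of linear maps and copies of $\sigma_n$. Just before it is contracted for the first time, $H$ has become a coordinate hyperplane. After removing the earlier factors and permuting the coordinates, we can assume that $H$ is given by $x_1=0$.

Let $w$ be the valuation of $H$, let $\kappa=\k(x_2,\dots,x_n)$ be its residue field, and put $\kappa_2=\k(x_2^2,\dots,x_n^2)$. We identify functions on the target with their pull-backs by $g$. Let $u_1,\dots,u_c$ generate the maximal ideal of the local ring of $Z$. By assumption $w(u_j)=1$ for all $j$, and $\kappa=\k(Z)(z_2,\dots,z_c)$ is purely transcendental over $\k(Z)$, where $z_j$ is the residue of $u_j/u_1$.

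By Lemma~\ref{Lem:V}, we can write $g=[g_0:\dots:g_n]$ with $g_i=\sum_{j=0}^n c_{ij}x_j$ and $c_{ij}\in K_2$. On $K_2$ the valuation $w$ takes even values and has residue field $\kappa_2$. Moreover, $1,x_2,\dots,x_n$ are linearly independent over $\kappa_2$. Therefore $w(g_i)=\min_jw(c_{ij}x_j)$. Permute the $g_i$ so that $w(g_0)$ is minimal, and multiply them by a power of $x_1^2$ so that $w(g_0)\in\{0,1\}$. Then $w(c_{ij})\ge0$ for all $i,j$, and the residues of the functions $y_i=g_i/g_0$ generate $\k(Z)$.

Suppose that $w(g_0)=0$. The derivation $\partial=\partial/\partial x_1$ vanishes on $K_2$, so $g_0\,\partial y_i=c_{i1}-c_{01}y_i$. By the chain rule,
$$g_0\,\partial u_j=\sum_{i=1}^n\frac{\partial u_j}{\partial y_i}\,(c_{i1}-c_{01}y_i).$$
The residue of the right hand side lies in the compositum $\k(Z)\kappa_2$. Since $w(u_j)=1$, the functions $\partial u_j$ and $u_j/x_1$ have the same non-zero residue. Taking the quotient of the equations for $j=2$ and $j=1$, we get $z_2\in\k(Z)\kappa_2$. This is impossible, because $\partial/\partial z_2$ vanishes on $\k(Z)\kappa_2$.

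Hence $w(g_0)=1$. Then $w(c_{01})=0$ and $w(c_{ij})\ge2$ for $j\neq1$, so $y_i$ has the same residue as $c_{i1}/c_{01}$. This gives $\k(Z)\subset\kappa_2$. Every $\k$-derivation of $\k(Z)$ extends to $\kappa$, and every $\k$-derivation of $\kappa$ vanishes on $\kappa_2$. So $\k(Z)$ has no non-zero $\k$-derivation, and $Z$ is a point.

\smallskip

$(3)$ Suppose that $\tau^*V=hV$. The elements of $\tau^*V$ have support in $\Sigma'=\Sigma\cup\{e_2+e_3\}$. By \eqref{Eq:Support}, each $\alpha$ in the support of $h$ is such that $\alpha$, $\alpha+e_1$ and $\alpha+e_2$ lie in $\Sigma'$. The first two conditions force $\alpha\in\{0,e_1\}$, and the third one excludes $e_1$. So $h\in K_2$ and $\tau^*V=V$. This is false, as $x_1+x_2x_3\notin V$. By Lemma~\ref{Lem:V}, $\tau\notin G_n(\k)$.
\end{proof}

\begin{thebibliography}{BLZ21}

\bibitem[BH15]{BH} J.~Blanc and I.~Hed\'en, \emph{The group of Cremona transformations generated by linear maps and the standard involution}, Ann. Inst. Fourier \textbf{65} (2015), no.~6, 2641--2680.

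\bibitem[BLZ21]{BLZ} J.~Blanc, S.~Lamy and S.~Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. \textbf{226} (2021), 211--318.

\bibitem[CD21]{CD} R.~Cheng and R.~van Dobben de Bruyn, \emph{Unbounded negativity on rational surfaces in positive characteristic}, arXiv:2103.02172.

\bibitem[D\'es14]{Deserti} J.~D\'eserti, \emph{Some properties of the group of birational maps generated by the automorphisms of $\p^n_\C$ and the standard involution}, arXiv:1403.0346.

\bibitem[HY19]{HeYang} Z.~He and L.~Yang, \emph{Birational geometry of blow-ups of projective spaces along points and lines}, arXiv:1910.11854.

\bibitem[HS14]{HS} T.~H.~Hoang and I.~Shimada, \emph{On Ballico--Hefez curves and associated supersingular surfaces}, arXiv:1402.3372.

\bibitem[Hud27]{Hudson} H.~P.~Hudson, \emph{Cremona transformations in plane and space}, Cambridge University Press, 1927.

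\bibitem[Kol97]{Kollar} J.~Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997), 17--27.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[Lam13]{Lamy} S.~Lamy, \emph{On the genus of birational maps between $3$-folds}, arXiv:1305.2482.

\bibitem[LS24]{LinShinder} H.-Y.~Lin and E.~Shinder, \emph{Motivic invariants of birational maps}, Ann. of Math. \textbf{199} (2024), 445--478.

\bibitem[Mel14]{Mella} M.~Mella, \emph{Equivalent birational embeddings III: cones}, arXiv:1407.8075.

\bibitem[MP09]{MP} M.~Mella and E.~Polastri, \emph{Equivalent birational embeddings}, Bull. Lond. Math. Soc. \textbf{41} (2009), 89--93.

\bibitem[Pan99]{Pan} I.~Pan, \emph{Une remarque sur la g\'en\'eration du groupe de Cremona}, Bol. Soc. Brasil. Mat. \textbf{30} (1999), 95--98.

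\bibitem[Puk98]{Pukhlikov} A.~V.~Pukhlikov, \emph{Essentials of the method of maximal singularities}, arXiv:math/9806138.

\bibitem[Sar81]{Sarkisov} V.~G.~Sarkisov, \emph{Birational automorphisms of conic bundles}, Math. USSR-Izv. \textbf{17} (1981), 177--202.

\end{thebibliography}
\end{document}
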